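\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}

\newcommand{\rtopk}{\textsc{RTopK}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\title{A Simple Proof of the Optimal Space Bound for
  Range Top-\texorpdfstring{$k$}{k} and Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
A \emph{range top-$k$} query on an array $A[1..n]$ lists the positions
of the $k$ largest entries of a subarray, from the largest down.
Gawrychowski and Nicholson proved that $hn$ bits suffice to encode the
answers to all such queries, where $h=\lg((k+1)^{k+1}/k^k)$, and that
this is optimal up to lower order terms whenever $k=o(n)$. Their lower
bound passes through several families of lattice walks, the cycle
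lemma, and a count of restricted partitions. We give a short proof
that needs none of these. We grow a random array by tossing a biased
coin and compute the entropy of its answers. This shows that
$h(\sqrt{n}-\sqrt{k})^2$ bits are necessary for all $1\le k\le n$,
which implies their lower bound theorem together with its explicit
error term. The same bounds hold for range selection.
\end{abstract}

\section{Introduction}

An algorithm that asks range queries on an array often needs only the
positions of certain entries, and has no use for their values. The
array can then be replaced by an \emph{encoding}: a bit string, of a
length fixed in advance, that determines the answer to every query. If
the queries separate the arrays of length $n$ into $N$ classes, then
the best encoding has $\lceil\lg N\rceil$ bits,\footnote{Throughout,
$\lg$ is the base two logarithm, and
$H(x)=x\lg\frac1x+(1-x)\lg\frac1{1-x}$.} so the task is to estimate
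$N$. For range maximum queries the classes correspond to binary trees,
and $\lg N=2n-\Theta(\lg n)$. Fischer and Heun~\cite{FH11} achieve
$2n+o(n)$ bits with constant query time. Jo and Satti~\cite{JS25}
survey the area.

We are concerned with two extensions of range maximum queries. In
both, an array $A[1..n]$ and an integer $k\in[1,n]$ are known when the
encoding is built.
\begin{itemize}
\item \textbf{Range top-$k$:} For a range $[i,j]$, list the indices of
  the $k$ largest entries of $A[i..j]$ in decreasing order of value
  (all of its indices, if the range is shorter than $k$). Grossi et
  al.~\cite{GINRS17} showed that the space needed is of order
  $n\lg k$. For $k=2$, Davoodi et al.~\cite{DNRR14} placed the number
  of bits per entry between $2.656$ and $3.272$.

\item \textbf{Range selection:} For a range $[i,j]$ and a rank
  $k'\le k$, report the index of the $k'$-th largest entry of
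  $A[i..j]$. This is one item of the top-$k$ list, so the two problems
  have the same encodings, and we discuss only the first.
\end{itemize}

The leading constant for both was found by Gawrychowski and
Nicholson~\cite{GN15}. Put
\[
  h=(k+1)H\Bigl(\frac1{k+1}\Bigr).
\]
Their main result~\cite[Theorems~3 and~4]{GN15} is that $hn$ bits
suffice, and that for large $n$ and every integer $\Delta\ge1$ one
needs
\begin{equation}\label{eq:old}
  hn'-\Theta(\lg n')\ \text{ bits, where }\
  n'=\Bigl\lceil n+k-2-\Delta-\frac{k(n-1)}{\Delta}\Bigr\rceil .
\end{equation}
For $k=o(n)$, a suitable $\Delta$ makes this $(1-o(1))hn$. Their paper
also treats range min-max queries and gives a top-$k$ data structure.
Those results are separate, and we do not revisit them.

\subsubsection{Our Results}

We give a short, self-contained proof that, for all $1\le k\le n$, the
number $N$ of classes for range top-$k$ satisfies
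\[
  h\bigl(\sqrt n-\sqrt k\bigr)^2\;\le\;\lg N\;\le\;hn-1 .
\]
The upper bound is that of~\cite{GN15}; our contribution is the proof
of the lower bound. It has no parameter to tune and no hidden constant,
and it implies~\eqref{eq:old} for every $\Delta$.
Table~\ref{tab:results} compares the bounds.

\begin{table}[t]
\centering
\caption{\label{tab:results}Space bounds, in bits, for encoding range
  top-$k$ queries. Here $h=(k+1)H(\frac1{k+1})$, and $n'$ is defined
  in~\eqref{eq:old}.}
\begin{tabular}{|l|l|l|l|}
\hline
Ref. & Query & Lower Bound & Upper Bound\\
\hline
\cite{FH11} & max & $2n-\Theta(\lg n)$ & $2n+o(n)$\\
\cite{GINRS17} & top-$k$ & $\Omega(n\lg k)$ & $\Oh(n\lg k)$\\
\cite{DNRR14} & top-$2$ & $2.656n-\Theta(\lg n)$ & $3.272n+o(n)$\\
\cite[Thm.~3,~4]{GN15} & top-$k$ & $hn'-\Theta(\lg n')$ & $hn$\\
\hline
Thm.~\ref{thm:ub},~\ref{thm:lb} & top-$k$ & $h(\sqrt n-\sqrt k)^2$ & $hn$\\
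\hline
\end{tabular}
\end{table}

For $k=2$, the summary table of~\cite{GN15} quotes a polylogarithmic
additive loss. This is finer than their theorem, since~\eqref{eq:old}
loses $\Omega(\sqrt n)$ bits whatever $\Delta$ is. For completeness,
Appendix~\ref{sec:fixed} shows that the loss is $\Oh(\lg n)$ for every
fixed $k$. The main proof does not use the appendix.

\subsubsection{Discussion of Techniques and Road Map}

Gawrychowski and Nicholson describe an array by a sequence of
integers, one per entry, in which the range allowed for each term
depends on the earlier terms. We keep this description, and review it
with proofs in Section~\ref{sec:review}. The varying range is what
makes the sequences hard to count. Their solution is to view the
sequences as walks, pad the walks so that a fixed set of steps is
always allowed, remove a nonnegativity condition by the cycle
lemma~\cite{DM47}, bound the number of ordered partitions with bounded
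parts, and estimate the resulting binomial coefficient. We know of no
other proof. The recent tight bounds of Jo et al.~\cite{JKSS26} for
nearest larger and smaller values also rest on enumerating walks.

We leave the range as it is, and draw each term from a geometric
distribution cut off at the largest allowed value. The point is that
\emph{cutting off a geometric variable multiplies its entropy and its
mean by the same factor}. The entropy of the sequence is therefore
proportional to its expected sum, wherever the cutoffs fall, and one
second moment estimate shows that this sum is nearly as large as it
can be. Section~\ref{sec:ub} derives the upper bound from the
geometric distribution, and Section~\ref{sec:lb} the lower bound.

The tools have precedents. Running a biased source and overriding it
when a constraint demands is the \emph{bit stuffing} method of
constrained coding; see Bender and Wolf~\cite{BW93}. Bounding a mean
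by squaring a recurrence is familiar from Kingman's work on
queues~\cite{K62}. The entropy of the answers to range maximum queries
has been studied for uniformly random arrays~\cite{GIKRSS16,MW19}, but
these give only about $1.736$ bits per entry rather than $2$, so the
choice of distribution matters.

\section{Tight Bounds for Top-\texorpdfstring{$k$}{k} Queries}

We write $\rtopk(A[i..j])$ for the answer to the query $[i,j]$. Ties
are broken by position and only relative order matters, so we take the
entries of $A$ to be distinct real numbers.

\subsection{Review of Gawrychowski and Nicholson's
  Encoding\label{sec:review}}

The facts in this subsection come from~\cite[Section~3]{GN15}, in
different notation. Reveal $A$ from left to right. At time $j$, index
$j$ arrives with $k$ \emph{lives}. An index is \emph{active} as long
as it has a life left. On arrival, $j$ removes one life from every
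active index $i<j$ with $A[i]<A[j]$. Let $\delta_j$ be the number of
lives it removes, and call $(\delta_1,\dots,\delta_n)$ the \emph{code}
of $A$. For example, if $k=2$ then $(5,2,7,1,4,6)$ has code
$(0,0,2,0,2,3)$. At the end the values $4,6,7$ have $1,2,2$ lives
respectively, and the others have none.

After the arrival of $j$, let $a_j$ be the number of active indices,
and let $X_j$ be their total number of lives divided by $k$. In
particular $a_0=X_0=0$. Since $kj$ lives have been handed out, and no
index holds more than $k$,
\begin{equation}\label{eq:lives}
  X_j=j-\frac{\delta_1+\dots+\delta_j}{k}
  \qquad\text{and}\qquad 0\le X_j\le a_j .
\end{equation}

\begin{lemma}\label{lem:code}
\textup{(a)} For $0\le j<n$, the prefix $\delta_1,\dots,\delta_j$ of a
code determines $a_j$, and the values of $\delta_{j+1}$ that can
follow it are exactly $0,1,\dots,a_j$.
\textup{(b)} Two arrays have the same code if and only if they agree
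on all top-$k$ queries.
\end{lemma}

\begin{proof}
Keep the active indices, with their lives, in a list sorted by
increasing value. At time $j$ we insert $j$ after the first $\delta_j$
members, take a life from each of those members, and delete any that
have none left. Hence the list at time $j$ depends only on
$\delta_1,\dots,\delta_j$. The value $A[j+1]$ may be put in any of its
$a_j+1$ gaps, which proves~(a).

An index in $\rtopk(A[i..j])$ has fewer than $k$ larger entries in
$A[i..j]$, so it is active at time $j$. The answer can thus be read
from the large end of the list at time $j$, skipping indices less than
$i$. Conversely, at time $j$ index $i$ has $k+1-r$ lives if it is
$r$-th in $\rtopk(A[i..j])$, and none if it is absent. So the answers
determine every $X_j$, and by~\eqref{eq:lives} they determine the
code. \qed
\end{proof}

The number $N$ of classes is therefore the number of codes of length
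$n$.

\subsection{Upper Bound for Top-\texorpdfstring{$k$}{k}
  Encodings\label{sec:ub}}

Let $p=\frac1{k+1}$ and $q=\frac k{k+1}$, so that
$h=\lg\frac1p+k\lg\frac1q$. Let $G$ be a geometric random variable,
with $\Pr[G=d]=pq^d$ for $d=0,1,2,\dots$. It has mean $k$, variance
$k(k+1)$, and entropy $\E[\lg\frac1p+G\lg\frac1q]=h$.

\begin{theorem}[\cite{GN15}]\label{thm:ub}
Range top-$k$ queries on $A[1..n]$ have an encoding of at most $hn$
bits.
\end{theorem}

\begin{proof}
A code has $\delta_1=0$, and its sum is at most $kn$
by~\eqref{eq:lives}. So $n-1$ independent copies of $G$ spell out
$\delta_2,\dots,\delta_n$ with probability at least
$p^{n-1}q^{kn}\ge2^{1-hn}$. These events are disjoint for different
codes, so $\lg N\le hn-1$. We store the rank of the code of $A$ among
all codes, in $\lceil\lg N\rceil\le hn$ bits. \qed
\end{proof}

\subsection{Lower Bound for Top-\texorpdfstring{$k$}{k}
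  Encodings\label{sec:lb}}

Take independent copies $G_1,\dots,G_n$ of $G$, and set
\[
  \delta_{j+1}=\min(G_{j+1},a_j)\qquad\text{for } j=0,1,\dots,n-1 .
\]
By Lemma~\ref{lem:code}(a) this is well defined and always produces a
code. In terms of the array, each new entry starts below all the
active ones, and climbs past them one at a time until a biased coin
stops it or it reaches the top.

We write $\Ent$ for Shannon entropy in bits, and use two textbook
facts~\cite[Chapter~2]{CT06}: a variable with at most $N$ values has
entropy at most $\lg N$, and $\Ent(U,V)=\Ent(U)+\Ent(V\mid U)$ (the
chain rule). We first examine a single step.

\begin{lemma}\label{lem:cut}
If $D=\min(G,a)$ for an integer $a\ge0$, then
\[
  \E[D]=(1-q^a)k,\qquad \Ent(D)=(1-q^a)h,\qquad
  \E[(D-k)^2]\le k(k+1).
\]
\end{lemma}

\begin{proof}
When $D<a$ we have $G=D$. The remaining event $D=a$ has probability
$q^a$, and conditioned on it $G-a$ has the original geometric
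distribution. Hence
\[
  k=\E[G]=\E[D]+q^ak
  \quad\text{and}\quad
  h=\Ent(D)+\Ent(G\mid D)=\Ent(D)+q^ah .
\]
On the same event, $(G-k)^2$ has conditional mean
$a^2+k(k+1)\ge(a-k)^2$. Thus $\E[(D-k)^2]\le\E[(G-k)^2]=k(k+1)$. \qed
\end{proof}

Next we show that, on average, few lives remain at the end.

\begin{lemma}\label{lem:left}
If $n\ge k$, then $\E[X_n]\le2\sqrt{kn}-k$.
\end{lemma}

\begin{proof}
Put $Y_j=X_j+k$. By~\eqref{eq:lives} and Bernoulli's inequality,
\[
  Y_j\le k+a_j\le k(1+1/k)^{a_j}=kq^{-a_j}.
\]
Condition on $\delta_1,\dots,\delta_j$, which fixes $Y_j$ and $a_j$.
By Lemma~\ref{lem:cut}, the increment $Y_{j+1}-Y_j=1-\delta_{j+1}/k$
has mean $q^{a_j}$ and mean square at most $(k+1)/k\le2$. Therefore
\[
  \E[Y_{j+1}^2-Y_j^2\mid\delta_1,\dots,\delta_j]
  \le 2Y_jq^{a_j}+2\le 2k+2\le4k .
\]
Since $0\le Y_k\le2k$, summing over $j=k,\dots,n-1$ gives
$\E[Y_n]^2\le\E[Y_n^2]\le4k^2+4k(n-k)=4kn$. \qed
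\end{proof}

\begin{theorem}\label{thm:lb}
For all $1\le k\le n$, every encoding of range top-$k$ queries on
arrays of length $n$ has at least $h(\sqrt n-\sqrt k)^2$ bits. In
particular, if $k=o(n)$ then $(1-o(1))(k+1)nH(\frac1{k+1})$ bits are
necessary.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cut}, given any values of the earlier terms, the
entropy of $\delta_j$ is $h/k$ times its mean. The chain
rule,~\eqref{eq:lives} and Lemma~\ref{lem:left} now give
\begin{align*}
  \lg N\;\ge\;\Ent(\delta_1,\dots,\delta_n)
  &=\frac hk\,\E[\delta_1+\dots+\delta_n]\\
  &=h\bigl(n-\E[X_n]\bigr)\;\ge\;h\bigl(\sqrt n-\sqrt k\bigr)^2 .
\end{align*}
The last expression equals $hn(1-\sqrt{k/n})^2$, which gives the
second claim. \qed
\end{proof}

Theorem~\ref{thm:lb} contains the explicit bound~\eqref{eq:old}.
Indeed, $\Delta+k(n-1)/\Delta\ge2\sqrt{k(n-1)}$ for every $\Delta$, so
$n'\le\lceil(\sqrt{n-1}-\sqrt k)^2-1\rceil$. This is less than
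$(\sqrt n-\sqrt k)^2$ when $k<n$, and at most $0$ when $k=n$.

As in~\cite[Appendix~A]{GN15}, the bound carries over to queries that
report the top $k$ indices as an unordered set. Append to $A$ another
$k$ entries, larger than all the rest. As the right end of a range
moves from $j$ to the end of the array, the members of
$\rtopk(A[i..j])$ leave the reported set one at a time, smallest value
first, and so reveal their order. For $n\ge2k$, the unordered problem
thus needs at least $h(\sqrt{n-k}-\sqrt k)^2$ bits.

\appendix

\section{A Logarithmic Error Term for Fixed
  \texorpdfstring{$k$}{k}\label{sec:fixed}}

This supplement covers the top-$2$ entry in Table~1 of~\cite{GN15}.
Unlike the main proof, it borrows the padding and rotation steps of
that paper. A union bound takes the place of their count of
partitions.

\begin{theorem}\label{thm:fixed}
For $n\ge2$ we have $\lg N\ge h(n-k\lceil5\lg n\rceil)-5\lg n$. Hence
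$\lg N=hn-\Oh(\lg n)$ for every fixed $k$.
\end{theorem}

\begin{proof}
Let $\Delta=k\lceil5\lg n\rceil$ and $m=n-\Delta$. We may assume
$m\ge1$, and then $k<n$. The binomial distribution with $(k+1)m$
trials and success probability $p$ has its mode at $m$, so
\[
  \Pr[G_1+\dots+G_m=km]=p\binom{(k+1)m}{m}p^mq^{km}
  \ge\frac{p}{(k+1)m+1}\ge n^{-3}.
\]
As $q^k\le\frac12$, the probability that one of $G_1,\dots,G_m$
exceeds $\Delta$ is at most $mq^\Delta\le n^{-4}$. The sequences
$(d_1,\dots,d_m)\in\{0,\dots,\Delta\}^m$ with sum $km$ thus have total
probability at least $n^{-3}-n^{-4}\ge n^{-4}$. Each has probability
$2^{-hm}$, so there are at least $2^{hm}/n^4$ of them.

Rotate such a sequence so that it starts just after an index $t$
maximizing $d_1+\dots+d_t-kt$. In the result, the first $s$ terms sum
to at most $ks$, for every $s$. Each result arises from at most $m$
sequences, so there are at least $2^{hm}/n^5$ different results. Put
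$\Delta$ zeros in front of one of them, and call the outcome
$(\delta_1,\dots,\delta_n)$. This is a code, by induction using
Lemma~\ref{lem:code}(a): a zero is always allowed, and for
$\Delta\le j<n$ we get $a_j\ge X_j\ge\Delta\ge\delta_{j+1}$
from~\eqref{eq:lives}. Therefore $N\ge2^{hm}/n^5$. The second claim
follows with Theorem~\ref{thm:ub}. \qed
\end{proof}

\end{document}
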